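\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{A product formula for the Perron-Frobenius eigenfunction of finite lattice domains with applications to quasi-stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For random walk killed on leaving a finite inner-uniform subset of $\Z^d$, survival probabilities, transition probabilities and the quasi-stationary distribution are known up to constants in terms of one unknown, the Perron-Frobenius eigenfunction. We determine this function up to constants whenever the boundary stays within bounded distance of a semialgebraic set of bounded complexity. It is the exponential of an integral, over scales, of a local eigenvalue. For polyhedral domains, with obstacles of any dimension, the answer is an explicit product of powers and powers of logarithms. The analysis rests on a frequency function, a boundary Harnack estimate and real algebraic geometry.
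\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Basic ideas and scope}

Let $K$ be the kernel of lazy simple random walk on $\Z^d$, $d\ge2$, with holding probability $1/2$. Let $U$ be a finite connected set, $\tau_U$ the exit time from $U$, and $K_U$ the kernel of the walk killed at that time. Write $\beta_0,\phi_0$ for the Perron-Frobenius eigenvalue and eigenfunction of $K_U$, normalized by $|U|^{-1}\sum_U\phi_0^2=1$. The quasi-stationary distribution is $\phi_0/\sum_U\phi_0$.

Diaconis, Houston-Edwards and Saloff-Coste \cite{DHS,DHS2} proved that, when $U$ is inner-uniform, the quantities
$$\mathbf P_x(\tau_U>t),\qquad K_U^t(x,y),\qquad \mathbf P_x(X_{\tau_U}=z)$$
have sharp two-sided estimates in terms of $\beta_0$ and $\phi_0$. These estimates give actual answers only once $\phi_0$ is known. The last section of \cite{DHS} singles out the estimation of $\phi_0$ as the difficulty that remains. It proposes two test cases: a cube in $\Z^3$ with the coordinate axes removed, and graph balls in dimension three and higher.

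This article solves the problem for all inner-uniform domains that can be described, up to bounded distance, by a bounded number of polynomial inequalities of bounded degree. We call these domains \emph{tame}. Their boundaries may have corners, cusps, slits and pieces of any dimension. The constants do not depend on the coefficients of the polynomials, so the estimates are uniform over families with many parameters.

Earlier work deals with particular classes of boundaries. Varopoulos \cite{Var} compares discrete and continuous harmonic functions in Lipschitz domains, and Denisov and Wachtel \cite{DW} treat cones. O'Connor and Saloff-Coste \cite{OS} use these results to estimate $\phi_0$ in lattice simplices. See also \cite{BB} for Lipschitz domains, and \cite{CS,KL,MR} for smooth, conical and polyhedral Euclidean domains. Comparison with the limiting Euclidean domain cannot work in our generality: Brownian motion never hits a line in $\R^3$, whereas a line in $\Z^3$ changes the order of magnitude of $\phi_0$.

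\subsection{The local eigenvalue technique}

Let $\psi$ be a positive harmonic function in a cone of $\R^d$, vanishing on the boundary and homogeneous of degree $p$. With $s=1-|y|^2/r^2$, Euler's identity gives
\begin{equation}\label{euler}
-\frac{r^2}{6s^2}\operatorname{div}(s^3\nabla\psi)=y\cdot\nabla\psi=p\,\psi .
\end{equation}
Thus $p$ is the lowest eigenvalue of a diffusion that slows down near the sphere of radius $r$ and is killed on the boundary of the cone.

The same eigenvalue problem makes sense on the lattice, in any domain and around any point $x$. Call its lowest eigenvalue $a(x,r)$ (Definition \ref{def-a}). Our main result, Theorem \ref{th-main}, says that in a tame inner-uniform domain of inradius $R$,
\begin{equation}\label{main}
\phi_0(x)\asymp\exp\left(-\int_1^R a(x,r)\,\frac{dr}r\right).
\end{equation}
This turns a question about an eigenfunction into a question about eigenvalues, and these can be computed with test functions.

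The upper bound in \eqref{main} holds in every inner-uniform domain. It is a lattice relative of Carleman's differential inequality \cite{Car,FH}, written with a weighted form \cite{Kuk} of Almgren's frequency function \cite{Alm}. The main point is the lower bound. Its classical model is the theorem of Ahlfors and Warschawski \cite{Ahl,War} on planar strips, whose proof uses conformal mapping.

Here is why the lower bound holds. The loss at a given scale is the error in a Rayleigh quotient. It is therefore \emph{quadratic} in the distance from $\phi_0$ to a homogeneous function. Thin obstacles make that distance decay only logarithmically, too slowly to be summed over the scales. Its square can be summed.

\subsection{The cube with three axes removed}\label{sec-introcube}

Let $U$ be the set of points of $\{-N+1,\dots,N-1\}^3$ that lie on no coordinate axis. Let $\rho_i(x)$ be the distance from $x$ to the $i$-th axis. The following statements hold with constants independent of $N$, $x$ and $t$.
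\begin{enumerate}
\item For all $x\in U$,
$$\phi_0(x)\asymp\prod_{i=1}^3\frac{N-|x_i|}{N}\cdot\frac{\log(1+\rho_i(x))}{\log N}.$$
\item For all $x\in U$ and $t\le N^2$,
$$\mathbf P_x(\tau_U>t)\asymp\prod_{i=1}^3\frac{N-|x_i|}{N-|x_i|+\sqrt t}\cdot\frac{\log(1+\rho_i(x))}{\log(1+\rho_i(x)+\sqrt t)}.$$
\item The quasi-stationary mass of the point $(1,1,0)$ is of order $(N\log N)^{-3}$.
\end{enumerate}
The exponent of the logarithm need not count obstacles. If a main diagonal is removed instead of the axes, then next to its end-points $\phi_0$ is of order $N^{-3}(\log N)^{-20/9}$.

\subsection{A short guide}

Section \ref{sec-geom} recalls what we need from \cite{DHS} and proves two geometric properties of tame domains. Section \ref{sec-local} defines $a(x,r)$, states Theorem \ref{th-main} and Corollary \ref{cor-main}, and proves the upper bound. Section \ref{sec-lower} proves the lower bound. Section \ref{sec-poly} computes $a(x,r)$ in polyhedral domains, which gives the explicit Theorem \ref{th-poly}. Section \ref{sec-ex} works out examples, including both test cases of \cite{DHS}.

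\section{Inner-uniform domains and tame boundaries}\label{sec-geom}

Distances and the open balls $B(x,r)$ are Euclidean, and $d_Y=\dist(\cdot,Y)$. The exceptions are the graph distance $d_U$ inside $U$ and its balls $B_U(x,r)$. We set
$$Lf(y)=\sum_{y'\sim y}(f(y')-f(y)),\qquad|\nabla f|(y)=\max_{y'\sim y}|f(y')-f(y)|.$$
A lattice function is harmonic where $Lf=0$. We write $\|f\|_Y$ for the norm in $\ell^2(Y)$, and $\|f\|_2$ when $Y=\Z^d$. Standard Green function and gradient estimates on $\Z^d$ are in \cite{LL}.

The positive constants $c,C,\kappa$, and those implied by $\asymp$ and $O(\cdot)$, may change from line to line. They depend only on $d$ and on the parameters $\alpha,A,m$ defined below.

\subsection{Inner-uniform domains}

Fix a set $\cO\subset\Z^d$, the \emph{obstacle}, such that $U$ is a connected component of $\Z^d\setminus\cO$. On $U$, the function $d_\cO$ is the distance to $\Z^d\setminus U$. Let $R$ be its maximum on $U$, attained at $o$.

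\begin{defin}
The domain $U$ is inner $(\alpha,A)$-uniform if any $y,y'\in U$ are joined in $U$ by a path $(y^0,\dots,y^k)$ with $k\le Ad_U(y,y')$ and $d_\cO(y^j)\ge\alpha(1+\min\{j,k-j\})$ for all $j$.
\end{defin}

From now on, $U$ is such a domain. Its inner diameter is at most $CR$. For $y\in U$ and $0<t\le R$, there is a point $y_t$ with $d_U(y,y_t)\le Ct$ and $d_\cO(y_t)\ge t$; see \cite[Lemma 8.3]{DHS}. We take $y_t=y$ when $d_\cO(y)\ge t$.

For $x\in U$, let $U(x,r)$ be the connected component of $x$ in $U\cap B(x,r)$, and set
$$M(x,r)=\max_{U(x,r)}\phi_0 .$$
For large $r\le R$, the set $U(x,r/2)$ contains a lattice ball $B^*$ of radius $cr$ on which $d_\cO\ge cr$. We fix such a ball for each $x$ and $r$.

\begin{lem}\label{lem-thick}
Let $1\le t\le R$.
\begin{enumerate}
\item Given a path in $U$ from $y$ to $y'$, there is a path from $y_t$ to $y'_t$ that stays within distance $Ct$ of it and on which $d_\cO\ge ct$.
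\item $U(x,t)\subset B_U(x,Ct)$.
\end{enumerate}
\end{lem}

\begin{proof}
For neighbors $z,z'$ on the given path, join $z_t$ to $z'_t$ by an inner-uniform path. It has length at most $Ct$. At $j$ steps from its nearer end, $d_\cO\ge\max\{t-j,\alpha j\}\ge ct$. Concatenating these paths proves (1).

Points $y\in U(x,t)$ at mutual inner distance more than $C't$, with $C'$ large, give disjoint balls $B(y_t,t/2)$ inside $B(x,Ct)$. So there are boundedly many such points. Since $U(x,t)$ is connected, (2) follows.
\end{proof}

The next statement collects Theorems 8.9 and 8.21 and Corollaries 8.10, 8.23 and 8.24 of \cite{DHS}, in the numbering of the arXiv version. It is rewritten in terms of $M$ by means of Lemma \ref{lem-thick}.

\begin{pro}[\cite{DHS}]\label{pro-DHS}
We have $1-\beta_0\le CR^{-2}$, and the following hold.
\begin{enumerate}
\item For $1\le r\le R$, $M(x,2r)\le CM(x,r)$ and $M(x,R)\asymp1$. If $y\in U(x,r)$ and $d_\cO(y)\ge tr$, then $\phi_0(y)\ge c_tM(x,r)$.
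\item The graph $U$ with vertex weights $\phi_0^2$ and edge weights $\phi_0(y)\phi_0(y')$ is elliptic and doubling, and satisfies the Poincar\'e inequality on inner balls.
\item For an integer $t\ge1$, put $\rho=\sqrt t\wedge R$. Then $\mathbf P_x(\tau_U>t)\asymp\beta_0^t\phi_0(x)/M(x,\rho)$. When $d_U(x,y)\le t$, the kernel $K_U^t(x,y)$ is bounded above and below, with different constants, by
$$\frac{C\beta_0^t}{\rho^{d}}\,\frac{\phi_0(x)\phi_0(y)}{M(x,\rho)M(y,\rho)}\,e^{-c\,d_U(x,y)^2/t}.$$
\end{enumerate}
\end{pro}

It is convenient to replace $\phi_0$ by a harmonic function.

\begin{lem}\label{lem-u}
There is a function $u\asymp\phi_0$, vanishing off $U$ and harmonic in $U\setminus B(o,R/2)$, with the following property. Let $B(x,r)$ be disjoint from $B(o,R/2)$, $r\le R$. If $h$ vanishes on $\cO$ and is harmonic in $U(x,r)$, then for $1/r\le\theta\le1$,
\begin{equation}\label{holder}
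\min_{b\in\R}\frac{\|h-bu\|_{U(x,\theta r)}}{\|u\|_{U(x,\theta r)}}\le C_0\theta^{\kappa_0}\frac{\|h\|_{U(x,r)}}{\|u\|_{U(x,r)}} .
\end{equation}
The positive constants $C_0,\kappa_0$ depend only on $d,\alpha,A$.
\end{lem}

\begin{proof}
Let $T$ be the hitting time of $B(o,R/2)$ and set $u(y)=\mathbf E_y[\phi_0(X_T);T<\tau_U]$. Then $u/\phi_0$ is the expectation of $\beta_0^T$ for the Doob-transform chain. By Proposition \ref{pro-DHS}(3), that chain has $T\le CR^2$ with probability at least $c$. Hence $c\le u/\phi_0\le1$.

The graph with edge weights $u(y)u(y')$ therefore also satisfies Proposition \ref{pro-DHS}(2). The ratio $h/u$ is harmonic for these weights in $U(x,r)\supset B_U(x,r-1)$. The mean value and H\"older estimates of \cite{Del} bound its oscillation on $B_U(x,C\theta r)$ by $C\theta^{\kappa_0}\|h\|_{U(x,r)}/\|u\|_{U(x,r)}$, for small $\theta$. This gives \eqref{holder}. For $\theta$ bounded below, \eqref{holder} follows from doubling.
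\end{proof}

\subsection{Tame domains}

A semialgebraic set has \emph{complexity at most $m$} if it is a Boolean combination of sign conditions on at most $m$ polynomials of degree at most $m$.

\begin{defin}
The domain $U$ is \emph{$m$-tame} if the obstacle $\cO$ can be chosen at Hausdorff distance at most $m$ from a closed semialgebraic set $E\subset\R^d$ of complexity at most $m$.
\end{defin}

We use the following standard facts \cite{BCR}. A set defined by a fixed first-order formula from sets of bounded complexity has bounded complexity. Such a set has boundedly many connected components. A semialgebraic function of $\epsilon$ is $O(\epsilon^{-C})$ as $\epsilon\to0$. We also use the volume bound for tubes \cite{YC}: if $Y$ has bounded complexity and dimension at most $d-k$, then
\begin{equation}\label{tube}
\#\{y\in\Z^d\cap B(z,r):d_Y(y)\le t\}\le Ct^kr^{d-k},\qquad1\le t\le r .
\end{equation}

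The first lemma says that the obstacle is thick away from a set of codimension two. The decomposition in its proof is in the spirit of \cite{Kur}.

\begin{lem}\label{lem-Z}
Let $U$ be $m$-tame. There is a semialgebraic set $Z$ of bounded complexity and dimension at most $d-2$ with the following property. If $y\in\Z^d$ and $\max\{1,d_E(y)\}\le t\le t'\le d_Z(y)$, then
$$\mathbf P_y(\text{the walk leaves $B(y,t')$ before it hits }\cO)\le C(t/t')^\kappa .$$
\end{lem}

\begin{proof}
Consider the points near which $\partial E$ is a $C^1$ hypersurface, with unit normal $n$. Let $S_i$ be the set of those where $i$ is the least index maximizing $|n_i|$, and let $S_i^\circ$ be its interior relative to $\partial E$. The set $Z=\partial E\setminus\bigcup_iS_i^\circ$ is closed, and has bounded complexity and dimension at most $d-2$.

Let $z\in S_i^\circ$. A segment in the $i$-th coordinate hyperplane, issued from the projection of $z$, lifts to a curve in $S_i^\circ$ of speed at most $\sqrt d$. The lift can be continued until it meets $Z$. Now let $z\in E$ with $d_Z(z)\ge2\rho$. Either $B(z,\rho)\subset E$, or $B(z,\rho)$ meets $\partial E$. In both cases, some coordinate projection of $E\cap B(z,2\rho)$ contains a $(d-1)$-dimensional ball of radius $c\rho$.

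Hence, for $Ct\le\rho\le t'/C$, the set $\cO\cap B(y,3\rho)$ contains a set $F$ of $c\rho^{d-1}$ points with distinct projections. Let $G$ be the Green function of the walk in $B(y,8\rho)$. The sum $\sum_{z\in F}G(y',z)$ is at most $C\rho$ for every $y'$, and at least $c\rho$ for $y'\in B(y,4\rho)$. So the walk started at such a $y'$ hits $F$ before leaving $B(y,8\rho)$ with probability at least $c$. Iterate over a geometric sequence of radii $\rho$.
\end{proof}

The second lemma says that $E$ looks like a cone at most scales. Place the origin at a given point $x\in U$, and fix $\Lambda\ge2$. Put $F(t,\xi)=\min\{1,d_E(t\xi)/t\}$ and
$$\omega(r)=\sup\{|F(t,\xi)-F(r,\xi)|:|\xi|\le\Lambda,\ r/\Lambda\le t\le\Lambda r\},\qquad\sigma(r)=\max\{\omega(r),r^{-1/4}\}.$$
Thus, for $|y|\le\Lambda r$ and $1/\Lambda\le\rho\le\Lambda$,
\begin{equation}\label{cone}
\left|\min\{r,\rho^{-1}d_E(\rho y)\}-\min\{r,d_E(y)\}\right|\le\sigma(r)\,r .
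\end{equation}

\begin{lem}\label{lem-scales}
For $0<\epsilon\le1$, the set $\{r\ge1:\sigma(r)>\epsilon\}$ has measure at most $C_\Lambda\log(2/\epsilon)$ with respect to $dr/r$.
\end{lem}

\begin{proof}
It is enough to treat $\omega$. For each $\xi$, the function $F(\cdot,\xi)$ has boundedly many intervals of monotonicity, so its total variation is bounded. Also, $F(t,\cdot)$ is $1$-Lipschitz. If $\omega(r)>\epsilon$, the variation of $F(\cdot,\xi)$ over $[r/\Lambda,\Lambda r]$ is therefore at least $\epsilon/2$ for all $\xi$ in a ball of radius $\epsilon/4$ inside $B(0,\Lambda+1)$. Integrating in $\xi$ and $r$ shows that $\{\omega>\epsilon\}$ has measure at most $C_\Lambda\epsilon^{-d-1}$.

This bound improves itself. Let $\mathcal L(\epsilon)\ge1$ be the supremum of $r_2/r_1$ over all $E$ of complexity at most $m$ and all intervals $[r_1,r_2]\subset\{\omega>\epsilon\}$. We have just shown that $\mathcal L$ is finite. It is monotone and semialgebraic, so $\log\mathcal L(\epsilon)\le C_\Lambda\log(2/\epsilon)$. Finally, $\{\omega>\epsilon\}$ has boundedly many components.
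\end{proof}

\section{The local chain and the product formula}\label{sec-local}

\subsection{Definition and main results}

\begin{defin}\label{def-a}
For $x\in U$ and $r\ge1$, put $s(y)=(1-|y-x|^2/r^2)_+$ and $W_{yy'}=(s(y)s(y'))^{3/2}$. The \emph{local eigenvalue} is
$$a(x,r)=\min_v\ \frac{\frac{r^2}{6}\sum_{\{y,y'\}}W_{yy'}|v(y)-v(y')|^2}{\sum_ys(y)^2v(y)^2}.$$
The minimum is over non-zero functions $v$ supported in $U(x,r)$, and the upper sum is over the edges of $\Z^d$. Set
$$S(x,r)=\exp\left(-\int_1^ra(x,t)\,\frac{dt}t\right).$$
\end{defin}

In words, $a(x,r)$ is the asymptotic killing rate of a reversible chain that cannot leave $B(x,r)$ and is killed on $\cO$. It vanishes when the ball misses $\cO$. A tent function on $B^*$, or $v=\mathbf 1_{\{x\}}$ for bounded $r$, shows that $a(x,r)\le C$ for $r\le R$.

\begin{theo}\label{th-main}
Fix $d,\alpha,A$. For every finite inner $(\alpha,A)$-uniform domain $U\subset\Z^d$, every $x\in U$ and $1\le r\le R$,
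$$\phi_0(x)\le CM(x,r)S(x,r).$$
If $U$ is also $m$-tame, then
$$\phi_0(x)\asymp M(x,r)S(x,r),\qquad\text{and in particular}\qquad\phi_0(x)\asymp S(x,R),$$
with constants depending only on $d,\alpha,A,m$.
\end{theo}

Combining this with Proposition \ref{pro-DHS} removes $\phi_0$ from the estimates of \cite{DHS}.

\begin{cor}\label{cor-main}
Let $U$ be inner $(\alpha,A)$-uniform and $m$-tame. Its quasi-stationary distribution is comparable to $R^{-d}S(\cdot,R)$. For $t\ge1$ and $\rho=\sqrt t\wedge R$,
$$\mathbf P_x(\tau_U>t)\asymp\beta_0^t\,S(x,\rho).$$
When $d_U(x,y)\le t$,
$$c\,e^{-Cd_U(x,y)^2/t}\le\frac{\rho^d\,K_U^t(x,y)}{\beta_0^t\,S(x,\rho)S(y,\rho)}\le Ce^{-c\,d_U(x,y)^2/t}.$$
\end{cor}

\subsection{Summation by parts}

Fix $x$ and place the origin there. Write $V_r=U(x,r)$, and $\overline V_r$ for $V_r$ together with its neighbors. We assume that $r$ exceeds a large constant. Put $\langle f,g\rangle=\sum_{V_r}s^2fg$ and $\|f\|_s^2=\langle f,f\rangle$. For $y\in V_r$, define
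$$\cA f(y)=\frac{r^2}{6s(y)^2}\sum_{y'\sim y}W_{yy'}(f(y)-f(y')),\qquad Df(y)=\sum_{i=1}^dy_i\,\frac{f(y+e_i)-f(y-e_i)}2 .$$
Only the values of $f$ on $V_r\cup\cO$ enter $\cA f$. On functions supported in $V_r$, the operator $\cA$ is self-adjoint for $\langle\cdot,\cdot\rangle$, and its lowest eigenvalue is $a(x,r)$. For such functions, set
$$\cN(v)=\frac{\langle\cA v,v\rangle}{\|v\|_s^2},\qquad\tn v^2=\|v\|_s^2+\langle\cA v,v\rangle .$$

\begin{lem}\label{lem-parts}
Let $f$ be any function and let $v$ be supported in $V_r$.
\begin{enumerate}
\item On $V_r$, $\ \cA f=Df-\frac16r^2s\,Lf+O(r^{1/2}s^{-1/2}|\nabla f|)$.
\item $r\|\nabla(s^2v)\|_2+r\|\nabla(s^3v)\|_2\le C\tn v$, and $|\langle Df,v\rangle|\le C\|f\|_{\overline V_r}\tn v$.
\item For any set $Y$ and any $t\in[1/r,1/2]$,
$$\sum_Ys^4v^2\le C(|Y|r^{-d})^{1/d}\,\tn v^2,\qquad\sum_{\{s\le t\}}s^2v^2\le Ct\,\tn v^2.$$
\end{enumerate}
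\end{lem}

\begin{proof}
The function $t\mapsto t_+^{3/2}$ is $C^{1,1/2}$. So, for a unit step $e$,
$$s(y+e)^{3/2}=s(y)^{3/2}-3s(y)^{1/2}\,y\cdot e/r^2+O(r^{-3/2}).$$
This gives (1).

Let $Q$ be one of the functions $r$, $rs$, $y_i$. On an edge with $s(y)\ge s(y')$,
$$|(Qs^2v)(y)-(Qs^2v)(y')|\le Cs(y)|v(y)|+CrW_{yy'}^{1/2}|v(y)-v(y')|.$$
Hence $\|\nabla(Qs^2v)\|_2\le C\tn v$. A summation by parts completes (2).

The first bound in (3) follows from (2), H\"older's inequality, and the Sobolev inequality with exponent $2d/(d-1)$ applied to $s^2v$.

For the second, write $s=s(y)$ and $s'=s(y')$. The ground state inequality for the positive function $s^{-1/2}$ reads
$$\sum_{\{y,y'\}}W_{yy'}|v(y)-v(y')|^2\ge\sum_yv(y)^2s^{3/2}\sum_{y'\sim y}(s'^{3/2}-s^{1/2}s').$$
By Taylor's formula,
$$s'^{3/2}-s^{1/2}s'\ge\tfrac12s^{1/2}(s'-s)+\tfrac38\max\{s,s'\}^{-1/2}(s'-s)^2 .$$
We have $\sum_{y'}(s'-s)\ge-2d/r^2$. When $s\le1/2$, some neighbor has $s'-s\asymp1/r$. So the coefficient of $v(y)^2$ is at least $r^{-2}s^2(c\,\mathbf 1_{\{s\le1/2\}}/(s+1/r)-d)$, and the bound follows.
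\end{proof}

\subsection{The growth identity and the upper bound}

If $|x-o|<3R/4$, then $a(x,r)=0$ for $r\le R/4$ and $\phi_0(x)\asymp1$. Theorem \ref{th-main} is then immediate. So we assume $|x-o|\ge3R/4$, and $u$ is harmonic in $U\cap B(x,R/4)$.

Since $a$ is bounded and $M$ is doubling, it suffices to consider $r_0\le r\le R/40$, with $r_0$ a large constant. Put
$$H(r)=\sum_{V_r}s^2u^2\asymp r^dM(x,r)^2,\qquad\cN(r)=\cN(u\mathbf 1_{V_r})\ge a(x,r).$$
The function $u\mathbf 1_{V_{4r}}$ is non-negative and subharmonic in $B(0,4r-1)$. Caccioppoli's inequality gives
\begin{equation}\label{cacc}
\|\nabla u\|_{V_r}^2\le Cr^{-2}H(r),\qquad\text{so that}\qquad\cN(r)\le C .
\end{equation}
The function $H$ is non-decreasing. It is smooth except at the finitely many radii where $V_r$ changes, and there it may jump upward.

\begin{lem}\label{lem-growth}
Away from these radii, $rH'(r)/H(r)=d+2\cN(r)+O(r^{-1/2})$.
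\end{lem}

\begin{proof}
By Lemma \ref{lem-parts}(1) and \eqref{cacc}, $\langle\cA u,u\rangle=\langle Du,u\rangle+O(r^{-1/2}H)$. Replace $u$ by $\bar u=u\mathbf 1_{V_r}$ in the last scalar product. This only affects points where $s=O(1/r)$, and costs $O(H/r)$. Next,
$$\langle D\bar u,\bar u\rangle=-\frac12\sum_{y,i}\bar u(y)\bar u(y+e_i)\left[(y_is^2)(y+e_i)-(y_is^2)(y)\right].$$
The bracket is $\partial_i(y_is^2)+O(1/r)$. Also $\sum\bar u\,|\nabla\bar u|\le CH/r$ by \eqref{cacc}. Since $\operatorname{div}(ys^2)=ds^2-r\partial_r(s^2)$, we get $\langle D\bar u,\bar u\rangle=\frac12(rH'-dH)+O(H/r)$.
\end{proof}

Let $J(r)\ge0$ be the sum of the jumps of $\log H$ in $[r_0,r)$. Integrating Lemma \ref{lem-growth} gives
\begin{equation}\label{identity}
\log\frac{M(x,r)S(x,r)}{\phi_0(x)}=\int_{r_0}^r\left(\cN(t)-a(x,t)\right)\frac{dt}t+\frac12J(r)+O(1).
\end{equation}
The first two terms on the right are non-negative. This proves the first assertion of Theorem \ref{th-main}. It remains to show that they are bounded when $U$ is tame.

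\section{The lower bound in tame domains}\label{sec-lower}

Assume that $U$ is $m$-tame. Fix $\theta\in(0,1/100)$ such that $C_0\theta^{\kappa_0}\le1/2$ in \eqref{holder}, and define $\sigma=\sigma(r)$ with $\Lambda=100/\theta$. We call a scale $r$ \emph{conical} if $r\le R/40$ and $\sigma(r)\le\sigma_0$. The constant $\sigma_0$ is chosen small enough for the arguments below. At a conical scale, $\sigma r\ge r^{3/4}$ is much larger than $m$.

\subsection{The spectral gap of the local chain}

The two lemmas of this subsection do not involve $u$, and hold for every $x\in U$.

\begin{lem}\label{lem-conn}
Let $r$ be conical.
\begin{enumerate}
\item Every $y\in V_{8r}$ belongs to $V_{r'}$ as soon as $r'\ge\max\{|y|,\theta r\}+C\sigma r$.
\item Let $C\sigma\le t\le c$. Two points $y,y'\in V_r$ with $d_\cO\ge tr$ are joined by a curve on which $d_\cO\ge ctr$ and $|\cdot|\le\max\{|y|,|y'|,r/2\}$.
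\end{enumerate}
\end{lem}

\begin{proof}
For (1), take $t=C_1\sigma$ with $C_1$ large. Lemma \ref{lem-thick} gives a path from $x_{tr}$ to $y_{tr}$ inside $B(0,9r)$ on which $d_\cO\ge ctr$. Contract it by the factor $\theta/9$, and join the new end-points to the old ones by radial segments. By \eqref{cone}, the resulting curve stays at distance at least $\sigma r$ from $\cO$. Follow it with a lattice path, and add paths of length at most $Ctr$ from $x$ to $x_{tr}$ and from $y_{tr}$ to $y$.

For (2), argue in the same way. Now $y_{tr}=y$ and $y'_{tr}=y'$, the path lies in $B(0,2r)$, and we contract by $1/4$.
\end{proof}

The next lemma is a Temple--Kato estimate \cite{Kato}. The work lies in proving that the local chain has a spectral gap.

\begin{lem}\label{lem-temple}
Let $r$ be conical. Let $f\ge0$ be supported in $V_r$, with $\cN(f)\le C_1$ and $f\ge C_1^{-1}r^{-d/2}\|f\|_s>0$ on $B^*$. Suppose that, for some number $b$,
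$$|\langle\cA f-bf,v\rangle|\le\eta\,\|f\|_s\tn v\qquad\text{for all $v$ supported in }V_r .$$
Then $0\le\cN(f)-a(x,r)\le C\eta^2$, where $C$ also depends on $C_1$.
\end{lem}

\begin{proof}
Let $a_0=a(x,r)<a_1\le\cdots$ be the eigenvalues of $\cA$, with orthonormal eigenfunctions $v_0>0,v_1,\dots$ For small constants $t_1,t_2$, set
$$G=\{y\in V_r:s(y)\ge t_1,\ d_\cO(y)\ge t_2r\}\supset B^*.$$
If $y\in V_r$ and $d_\cO(y)<t_2r$, then $y$ is within $Ct_2r$ both of $E$ and of the point $y_{2t_2r}\notin E$. So it is within $Ct_2r$ of $\partial E$. By \eqref{tube}, there are at most $Ct_2r^d$ such points. Lemma \ref{lem-parts}(3) now gives
$$\|v\mathbf 1_{G^c}\|_s^2\le C(t_1+t_1^{-2}t_2^{1/d})\tn v^2 .$$
Choose $t_1$ and then $t_2$ so that
\begin{equation}\label{bulk}
\|v\mathbf 1_G\|_s^2\ge\tfrac12\|v\|_s^2\qquad\text{whenever }\cN(v)\le a_0+1 .
\end{equation}

By Lemma \ref{lem-conn}(2), $G$ is contained in a union $G'$ of boundedly many lattice balls of radius $cr$ with two properties. Their doubles lie in $V_r\cap\{s\ge t_1/2\}$, and they are linked by overlaps of volume at least $cr^d$. On each doubled ball, $v_0$ solves a uniformly elliptic difference equation with a zero-order term of size $O(r^{-2})$. So it satisfies a Harnack inequality; apply \cite{Del} to $e^{-6a_0t/r^2}v_0$. With \eqref{bulk}, this yields $v_0\asymp r^{-d/2}$ on $G'$.

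Suppose that $a_1\le a_0+1$. We have the identity
$$a_1-a_0=\frac{r^2}6\sum_{\{y,y'\}\subset V_r}W_{yy'}v_0(y)v_0(y')\left|\frac{v_1}{v_0}(y)-\frac{v_1}{v_0}(y')\right|^2 .$$
The Poincar\'e inequality on the balls of $G'$ then provides $\lambda\in\R$ with
$$\|(v_1-\lambda v_0)\mathbf 1_G\|_s^2\le C(a_1-a_0).$$
By \eqref{bulk}, the left side is at least $1/2$. So $a_1-a_0\ge c$ in all cases.

Write $f/\|f\|_s=\sum_jf_jv_j$. The lower bounds on $B^*$ give $f_0\ge c$. The hypothesis says that
$$\sum_jf_j^2\,\frac{(a_j-b)^2}{1+a_j}\le\eta^2 .$$
Thus $|a_0-b|\le C\eta$. If $\eta$ is small, then $a_j-b\ge c(1+a_j)$ for $j\ge1$, and $\cN(f)-a_0=\sum_{j\ge1}f_j^2(a_j-a_0)\le C\eta^2$. If $\eta$ is not small, use $\cN(f)\le C_1$.
\end{proof}

\subsection{Approximate homogeneity}

We compare $u$ with its dilates. For $1\le r\le R/40$ and $1\le\rho\le2$, put
$$u^*=u\mathbf 1_{V_{8r}},\qquad g_\rho(y)=u^*([\rho y]),$$
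where $[z]$ is a lattice point nearest to $z$. Define
$$e(r)=\sup_{1\le\rho\le2}\ \min_{b\in\R}\frac{\|g_\rho-bu\|_{V_r}}{\|u\|_{V_r}}\le C .$$
Set
$$\varepsilon(r)=(\log1/\sigma(r))^{-\frac{d+4}{2d+4}}\quad\text{if $r$ is conical},\qquad\varepsilon(r)=1\quad\text{otherwise}.$$
Because $\frac{d+4}{2d+4}>\frac12$, Lemma \ref{lem-scales} gives
\begin{equation}\label{sumeps}
\int_1^{R/40}\varepsilon(r)^2\,\frac{dr}r\le C .
\end{equation}

At a conical scale we also need a smooth version of $g_\rho$. Let $\chi$ be a smooth probability density supported in $B(0,\sigma r)$, whose derivatives of order $k\le4$ are $O((\sigma r)^{-d-k})$. Put
$$\tilde u(z)=\sum_yu^*(y)\chi(z-y),\qquad\tilde g_\rho(y)=\tilde u(\rho y).$$

\begin{lem}\label{lem-approx}
Let $r$ be conical and $1\le\rho\le2$. There is a function $h$, vanishing on $\cO$ and harmonic in $V_r$, such that
$$\|\tilde g_\rho-h\|_{V_r}+\|\tilde g_\rho-g_\rho\|_{V_r}+\|\tilde g_\rho\|_{\overline V_r\cap\cO}\le C\varepsilon(r)\|u\|_{V_r}.$$
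\end{lem}

\begin{proof}
Divide $u$ by $M(x,r)$, so that $u^*\le C$ and $\|u\|_{V_r}\asymp r^{d/2}$. In $B(0,8r-1)$, the function $u^*$ is subharmonic, and it is harmonic off $\cO$. Write $g=g_\rho$, $\tilde g=\tilde g_\rho$ and $Z'=Z\cup\rho^{-1}Z$. We claim that, for $y\in B(0,2r)$:
\begin{enumerate}
\item[(a)] if $d_E(y)\ge10\sigma r$, then $|L\tilde g(y)|\le Cr^{-3}$;
\item[(b)] if $d_{Z'}(y)\ge\sigma^{1/2}r$, then $|\tilde g(y)-g(y)|\le C\sigma^\kappa$;
\item[(c)] if $d_{Z'}(y)\ge\sigma^{1/2}r$ and $d_E(y)\le2\sigma^{3/4}r$, then $\tilde g(y)\le C\sigma^\kappa$.
\end{enumerate}

For (a), \eqref{cone} shows that $B(\rho y,2\sigma r)$ misses $\cO$. Apply the expansion $L=\Delta+O(\text{fourth derivatives})$ to $\tilde g$ and to $\chi$, and sum by parts. This gives $|L\tilde g(y)|\le C(\sigma r)^{-4}\le Cr^{-3}$.

For (b) and (c), put $z=\rho y$. If $d_E(z)\le10\sigma^{3/4}r$, then Lemma \ref{lem-Z} and subharmonicity give $u^*\le C\sigma^\kappa$ on $B(z,2\sigma r)$. By \eqref{cone}, this case includes (c). Otherwise, the interior gradient estimate bounds the oscillation of $u^*$ on that ball by $C\sigma^{1/4}$. Since $\sum_{y'}\chi(z-y')=1+O(1/\sigma r)$, both claims follow.

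Let $h$ be harmonic in $V_r$, equal to $0$ on $\cO$ and to $\tilde g$ on the rest of $\overline V_r\setminus V_r$. Let $T=\{y\in B(0,2r):d_{Z'}(y)\le2\sigma^{1/2}r\}$. Consider $y\in\overline V_r\setminus T$ with $d_E(y)<10\sigma r$. By Lemma \ref{lem-Z}, the walk from $y$ hits $\cO$ before moving a distance $\sigma^{3/4}r$, except with probability $C\sigma^\kappa$. Within that distance, (c) applies. Hence $h(y)+\tilde g(y)\le C\sigma^\kappa$.

Now start the walk anywhere in $V_r$, and stop it when it leaves $V_r$ or enters $\{d_E<10\sigma r\}$. This takes at most $Cr^2$ steps on average. Using (a), and then (b), we find that on $V_r$
$$|\tilde g-h|+|\tilde g-g|\le C\sigma^\kappa+Cw,\qquad w(y)=\mathbf P_y(\text{hit $T$ before leaving }B(0,3r)).$$
By (c), $\tilde g\le C\sigma^\kappa+Cw$ on $\overline V_r\cap\cO$ as well.

It remains to bound $\|w\|_2$. Put $\lambda=\log(1/\sigma)$. Take the function
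$$\min\left\{1,\frac{\log_+(r/d_{Z'})}{\log(1/(2\sigma^{1/2}))}\right\}$$
and cut it off linearly between the radii $2r$ and $3r$. By \eqref{tube} with $k=2$, its energy is at most $Cr^{d-2}/\lambda$. This bounds the capacity of $T$ in $B(0,3r)$, so $\|\nabla w\|_2^2\le Cr^{d-2}/\lambda$. The function $w$ is the Green potential of a measure whose mass is this capacity. So $\sum w\le Cr^d/\lambda$. Nash's inequality $\|w\|_2^{2+4/d}\le C\|\nabla w\|_2^2(\sum w)^{4/d}$ gives
$$\|w\|_2^2\le Cr^d\lambda^{-(d+4)/(d+2)}=Cr^d\varepsilon(r)^2.\qedhere$$
\end{proof}

We now iterate across scales, in the manner of Campanato.

\begin{lem}\label{lem-iter}
There is a measurable function $\bar e\ge e+\varepsilon$ with $\int_1^{R/40}\bar e(r)^2\,dr/r\le C$.
\end{lem}

\begin{proof}
We claim that
\begin{equation}\label{rec}
e(\theta r)\le\tfrac12e(r)+C\varepsilon(r),\qquad1/\theta\le r\le R/40 .
\end{equation}
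This is trivial unless $r$ is conical. In that case, Lemma \ref{lem-conn}(1) gives $V_{8r}\cap B(0,3\theta r)\subset V_{8\theta r}$. So the functions $g_\rho$ defined at the scales $r$ and $\theta r$ agree on $V_{\theta r}$.

With $h$ from Lemma \ref{lem-approx}, there is $b$ such that $\|h-bu\|_{V_r}\le(e(r)+C\varepsilon(r))\|u\|_{V_r}$. Apply \eqref{holder} to $h-bu$, and use $\|u\|_{V_r}\le C\|u\|_{V_{\theta r}}$ to return from $h$ to $g_\rho$. This proves \eqref{rec}.

Since $e\le C$, and $\varepsilon=1$ beyond $R/40$, iteration shows that we can take
$$\bar e(r)=C\sum_{j\ge0}2^{-j}\varepsilon(\theta^{-j}r).$$
By \eqref{sumeps}, $\int_1^{R/40}\varepsilon(\theta^{-j}r)^2dr/r\le C(1+j)$. Minkowski's inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th-main}}

We bound the two terms in \eqref{identity}.

\emph{The jumps.} Let $r$ be conical. A point that joins the component at a radius $r'\in[r,2r]$ has $|y|\ge r'-C\sigma r$, by Lemma \ref{lem-conn}(1). Its weight at that moment is $s^2\le C\sigma^2$, and it joins only once. So the jumps of $\log H$ in $[r,2r]$ add up to at most $C\sigma^2\le C\varepsilon(r)^2$. If $r$ is not conical, they add up to at most $C=C\varepsilon(r)^2$, by doubling. By \eqref{sumeps}, $J$ is bounded.

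\emph{The integral.} By Lemma \ref{lem-iter}, it suffices to prove that
\begin{equation}\label{excess}
\cN(r)-a(x,r)\le C\bar e(r)^2 .
\end{equation}
By \eqref{cacc}, we may assume that $r$ is conical. Normalize $u$ as in the proof of Lemma \ref{lem-approx}.

Let $b_\rho u$ be the orthogonal projection of $g_\rho$ on $u$ in $\ell^2(V_r)$. By \eqref{cone}, the dilates of $B^*$ by factors in $[1,2]$ stay at distance $cr$ from $\cO$. Hence they lie in $V_{8r}$ and $g_\rho\ge c$ on $B^*$, so $b_\rho\asymp1$. Lemma \ref{lem-approx} gives
$$\|\tilde g_\rho-b_\rho u\|_{\overline V_r}\le C\bar e(r)\,r^{d/2}.$$
Here the $O(r^{d-1})$ points of $\overline V_r$ outside $B(0,r)$ are negligible.

Fix a smooth probability density $\vartheta$ supported in $(1,2)$, and set $g=\int\vartheta(\rho)\tilde g_\rho\,d\rho$. Since $y\cdot\nabla\tilde g_\rho=\rho\,\partial_\rho\tilde g_\rho$, integration by parts gives
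$$y\cdot\nabla g=-\int(\rho\vartheta(\rho))'\,\tilde g_\rho\,d\rho .$$
Also $Dg=y\cdot\nabla g+O(r(\sigma r)^{-3})$. Therefore there are numbers $b'\asymp1$ and $b''$ with
$$\|g-b'u\|_{\overline V_r}+\|Dg-b''u\|_{V_r}\le C\bar e(r)\,r^{d/2}.$$
Put $b=b''/b'$ and write
$$\cA u-bu=(\cA u-Du)+\frac1{b'}D(b'u-g)+\frac1{b'}(Dg-b''u).$$
Pair this with $v$ supported in $V_r$. Use Lemma \ref{lem-parts}(1) and \eqref{cacc} for the first term, and Lemma \ref{lem-parts}(2) for the second. We obtain
$$|\langle\cA u-bu,v\rangle|\le C\bar e(r)\|u\|_s\tn v .$$
Lemma \ref{lem-temple} gives \eqref{excess}, and Theorem \ref{th-main} is proved.\qed

\section{Polyhedral domains}\label{sec-poly}

\subsection{Exponents and the explicit formula}

Let $P\subset\R^d$ be a finite union of closed convex polyhedra of any dimensions. Subdivide it into a finite polyhedral complex. We call the closed cells of dimension at least $d-1$ \emph{walls}. Let $\Omega$ be a bounded component of $\R^d\setminus P$, and fix $\xi_0\in\Omega$.

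\begin{defin}
A \emph{polyhedral family} is a family of inner $(\alpha,A)$-uniform domains $U_N\subset N\Omega$ with three properties:
\begin{enumerate}
\item the obstacle of $U_N$ is at Hausdorff distance at most $m$ from $NP$;
\item $U_N$ contains a lattice point nearest to $N\xi_0$;
\item no edge of $U_N$ meets a wall of $NP$.
\end{enumerate}
\end{defin}

These domains are uniformly tame and have $R\asymp N$. In this section, constants may also depend on $P$ and $\xi_0$, and $N$ is large.

Let $\cT$ be the tangent cone of $P$ at one of its points, with the induced cells. Let $\Gamma$ be a component of the complement of the walls of $\cT$, and let $\Sigma$ be the union of the cells of $\cT$ of dimension $d-2$. Let $\psi$ be the positive homogeneous harmonic function on $\Gamma$ that vanishes on $\partial\Gamma$, extended by zero. We take $\psi=1$ if $\Gamma=\R^d$. The two \emph{exponents} of $(\cT,\Gamma)$ are
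\begin{equation}\label{pq}
p=\text{the degree of }\psi,\qquad q=\frac{2\pi}{2p+d}\cdot\frac{\int_{\Sigma\cap B(0,1)}\psi^2\,d\mathcal H^{d-2}}{\int_{B(0,1)}\psi^2\,dy}.
\end{equation}
As usual, $p(p+d-2)$ is the lowest Dirichlet eigenvalue of the spherical section of $\Gamma$.

Let $P^j$ be the union of the cells of dimension at most $j$ contained in $\overline\Omega$. For $x\in U_N$, set
$$\delta_{-1}=N,\qquad\delta_j=\min\{N,\,2+\dist(x,NP^j)\},\quad0\le j\le d-1 .$$
Suppose that $\delta_{j-1}\ge C_*\delta_j$, with $C_*$ a large constant, and let $z$ be a point of $NP^j$ nearest to $x$. Then $z$ is interior to a $j$-dimensional cell. Any cell not containing $z$ is disjoint from that cell or meets it in a proper face. By polyhedrality, it is at distance at least $c\delta_{j-1}$ from $z$. Hence $NP$ coincides with $z+\cT$ in $B(x,c\delta_{j-1})$, where $\cT$ is the tangent cone at $z$.

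Let $(p_j,q_j)$ be the exponents of $(\cT,\Gamma)$, where $\Gamma$ is the component containing $x-z$. If $\delta_{j-1}<C_*\delta_j$, set $p_j=q_j=0$; any bounded values would do.

\begin{theo}\label{th-poly}
For any polyhedral family, uniformly in $N$ and $x\in U_N$,
$$\phi_0(x)\asymp\prod_{j=0}^{d-1}\left(\frac{\delta_j}{\delta_{j-1}}\right)^{p_j}\left(\frac{\log\delta_j}{\log\delta_{j-1}}\right)^{q_j}.$$
For $2\le r\le R$, the function $S(x,r)$ is comparable to the same product with $\delta_{-1},\dots,\delta_{d-1}$ replaced by their minima with $r$.
\end{theo}

Together with Corollary \ref{cor-main}, this gives explicit bounds for $\mathbf P_x(\tau_U>t)$ and $K_U^t(x,y)$ at all times and places. The theorem follows from the next expansion. The term $2\pi/\log r$ behind it is familiar from eigenvalues of planar domains with a small hole \cite{Oz}.

\begin{pro}\label{pro-exp}
If $C\delta_j\le r\le c\delta_{j-1}$, then
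$$a(x,r)=p_j+\frac{q_j}{\log r}+O\left((\log r)^{-3/2}+\frac{\delta_j}r\right).$$
\end{pro}

\begin{proof}[Proof of Theorem \ref{th-poly}]
The error term is integrable against $dr/r$ over the stated range, with a bounded integral. For $r\le c\delta_{d-1}$, either $r$ is bounded or $a(x,r)=0$. The remaining scales have bounded measure for $dr/r$, and $a$ is bounded. Integrate and apply Theorem \ref{th-main}.
\end{proof}

\subsection{Proof of Proposition \ref{pro-exp}}

Place the origin at $x$. Write $p,q,\delta$ for $p_j,q_j,\delta_j$, and put $\ell=\log r$, which we may assume is large. Since $NP$ is locally a cone with vertex $z$ and $|z|\le\delta$, we have $\sigma(r)\le C\delta/r+r^{-1/4}$. So $r$ is conical. No edge of $U_N$ crosses a wall, so $V_{8r}\subset z+\Gamma$.

We construct a test function for Lemma \ref{lem-temple}. Functions of the variable $\xi=(y-z)/r$ are also viewed as functions of $y$.

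\emph{Step 1: smoothing $\psi$.} Let $\Sigma'$ be the union of the cells of $\cT$ of dimension at most $d-3$. There are a constant $k$ and a smooth function $0\le f\le C$ of $\xi\in B(0,3)$ with these properties. It vanishes off $\Gamma$ and within distance $\ell^{-k}$ of $\partial\Gamma\cup\Sigma'$. Its derivatives of order at most $4$ are bounded by $\ell^k$. Finally,
\begin{equation}\label{fpsi}
\|f-\psi\|_{H^1(B(0,3))}+\|f-\psi\|_{L^1(\Sigma\cap B(0,3))}\le C\ell^{-2}.
\end{equation}

To see this, put $t=\ell^{-4}$. Take a smooth function $\Phi$ with $|\Phi'|\le C$, equal to $0$ on $[0,t]$ and to the identity on $[2t,\infty)$, with $\Phi^{(i)}=O(t^{1-i})$. Testing $\Delta\psi=0$ against $\min\{\psi,2t\}$ times a cut-off gives $\int_{B(0,3)\cap\{\psi<2t\}}|\nabla\psi|^2\le Ct$. So $\Phi(\psi)$ satisfies \eqref{fpsi}.

The walls have codimension at most one, so $\psi$ is H\"older continuous. Hence $\Phi(\psi)$ is supported at distance at least $ct^{1/\kappa}$ from $\partial\Gamma$, and its derivatives are bounded by a power of $\ell$. Lastly, cut off a neighborhood of $\Sigma'$ whose radius is a high power of $1/\ell$. As $\Sigma'$ has codimension at least three, this preserves \eqref{fpsi}.

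\emph{Step 2: the logarithmic cut-off.} Put $\rho=\ell^{-k'}$, where $k'$ is a constant much larger than $k$. Put $m'=m+2\sqrt d$ and $\mathsf d(y)=\dist(y,z+\Sigma)$. Define
$$\zeta=\min\left\{1,\frac{\log_+(\mathsf d/m')}{\log(\rho r/m')}\right\},\qquad g=f\zeta,$$
with $\zeta=1$ if $\Sigma$ is empty. Then $g$ vanishes on $\cO\cap B(0,2r)$.

The tube $T=\{y\in B(0,2r):\mathsf d\le\rho r+1\}$ has $O(\rho^2r^d)$ points, and $\|\nabla\zeta\|_T^2\le Cr^{d-2}/\ell$. On the part of $T$ near the support of $f$, the function $\mathsf d$ is locally the distance to an affine subspace of codimension two.

We check that $g$ essentially lives on $V_r$. From a point of $B(0,r)$ where $g>0$, move straight away from $z+\Sigma$, if necessary, until $\mathsf d\ge\rho r$. The cone $\Gamma\setminus\cT$ is connected and polyhedral. So we can continue inside $B(0,4r)$ to $B^*$, at distance at least $c\rho r$ from $NP$. A lattice path following this curve avoids $\cO$, so the starting point is in $V_{8r}$.

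By Lemma \ref{lem-conn}(1), it is in $V_r$ unless $s\le C\sigma$ there. Replacing $g$ by $\bar g=g\mathbf 1_{V_r}$ therefore changes each of the two sums in Definition \ref{def-a} by $O(\sigma^2r^d)$. Note also that $\bar g\ge c$ on $B^*$.

\emph{Step 3: the Rayleigh quotient.} Put $s_0=(1-|\xi|^2)_+$, so that $s=s_0+O(\delta/r)$. By \eqref{fpsi},
$$r^{-d}\sum s^2g^2=\int s_0^2\psi^2\,d\xi+O(\ell^{-2}+\delta/r).$$
In the energy, split $\nabla g$ into $\zeta\nabla f$ and $f\nabla\zeta$. The cross terms, and the effect of $\zeta$ on the first part, are confined to $T$. Their relative size is $O(\ell^{2k}\rho)$.

For the second part, we use the continuous formula $|\nabla\zeta|^2=(\mathsf d\log(\rho r/m'))^{-2}$, valid for $m'<\mathsf d<\rho r$. Passing from the lattice sum to the integral costs $O(r^{d-2}\ell^{-2})$, because $(1+\mathsf d)^{-3}$ is integrable in the two normal directions. The factor $s^3f^2$ varies by $O(\ell^k\rho)$ across the tube. Polar coordinates in the normal plane and $\log(\rho r/m')=\ell+O(\log\ell)$ now give
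\begin{multline*}
r^{2-d}\sum_{\{y,y'\}}W_{yy'}|g(y)-g(y')|^2\\
=\int s_0^3|\nabla\psi|^2\,d\xi+\frac{2\pi}\ell\int_\Sigma s_0^3\psi^2\,d\mathcal H^{d-2}+O(\ell^{-3/2}+\delta/r).
\end{multline*}
By \eqref{euler}, the first integral is $6p\int s_0^2\psi^2$. By homogeneity, with $I=\int_0^1t^{2p+d-1}(1-t^2)^2dt$,
$$\int s_0^2\psi^2=(2p+d)\,I\int_{B(0,1)}\psi^2,\qquad\int_\Sigma s_0^3\psi^2=6I\int_{\Sigma\cap B(0,1)}\psi^2 .$$
Therefore
\begin{equation}\label{ray}
\cN(\bar g)=p+q/\ell+O(\ell^{-3/2}+\delta/r).
\end{equation}

\emph{Step 4: the residual.} We claim that, for $v$ supported in $V_r$ with $\tn v=1$,
\begin{equation}\label{res}
|\langle\cA\bar g-p\bar g,v\rangle|\le C(\ell^{-3/4}+\delta/r)\,r^{d/2}.
\end{equation}
Put $F=s^3v$. It vanishes on $\cO$, and $\|\nabla F\|_2\le C/r$ by Lemma \ref{lem-parts}(2). Since $\cA\bar g=\cA g$ on $V_r$, Lemma \ref{lem-parts}(1) gives
$$\langle\cA\bar g-p\bar g,v\rangle=\langle Dg-pg,v\rangle-\frac{r^2}6\sum F\,Lg+O(r^{(d-1)/2}).$$
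By Euler's identity and \eqref{fpsi}, $\|Df-pf\|_{V_r}\le C(\ell^{-2}+\delta/r)r^{d/2}$. Also $\|g-f\|_{\overline V_r}\le C\rho r^{d/2}$. With Lemma \ref{lem-parts}(2), this takes care of the first term.

Next, $Lg=Lf+fL\zeta+\mathcal R$, where $\mathcal R$ is supported in $T$ and $\|\mathcal R\|_T\le C\ell^kr^{d/2-2}$. By Lemma \ref{lem-parts}(3), $\|F\|_T\le C\rho^{1/d}$. So $\mathcal R$ contributes $O(\ell^{-2}r^{d/2})$.

To treat $Lf$, set $F$ to zero within distance $2\sqrt d$ of $z+\partial\Gamma$. This does not change $\sum F\,Lf$. Each modified point is within bounded distance of a zero of $F$, so the energy increases by at most a constant factor. The multilinear interpolation $\bar F$ of the modified function is compactly supported in $z+\Gamma$, where $\psi$ is harmonic. Hence
$$\sum F\,Lf=-\int\nabla\bar F\cdot\nabla(f-\psi)\,dy+O(\ell^kr^{d/2-3}).$$
By \eqref{fpsi}, this is $O(\ell^{-2}r^{d/2-2})$.

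Finally, $L\zeta$ vanishes off $T$. On the support of $f$, harmonicity of $\log\mathsf d$ gives
$$|L\zeta|\le\frac C\ell\left[(1+\mathsf d)^{-4}+(\rho r)^{-1}\mathbf 1_{\{|\mathsf d-\rho r|\le1\}}\right].$$
Treat each $(d-2)$-dimensional cell separately. Slice $\Z^d$ into parallel coordinate planes $\Pi$ transverse to the cell. At most $Cr^{d-2}$ of them meet the relevant part of $T$. Let $y_\Pi$ be a point of $\Pi$ nearest to the cell; it is within bounded distance of $\cO$. Consequently $\sum_\Pi F(y_\Pi)^2\le C\|\nabla F\|_2^2$.

In each plane, $|F(y)|\le|F(y_\Pi)|+C|y-y_\Pi|^{1/2}\|\nabla F\|_\Pi$. This handles the weight $(1+\mathsf d)^{-4}$. The second weight is a measure of bounded mass, spread along an ellipse of size $\rho r$. Its energy for the Green function of a disc of radius $2r$ is $O(\log(1/\rho))$, and $F$ is supported in such a disc. So this weight contributes at most $C\sqrt{\log(1/\rho)}\,\|\nabla F\|_\Pi$. Summing over the planes with the Cauchy--Schwarz inequality,
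$$r^2\sum|F|\,f\,|L\zeta|\le C\,\frac{\sqrt{\log\ell}}{\ell}\,r^{d/2}.$$
This proves \eqref{res}.

Lemma \ref{lem-temple} now gives $\cN(\bar g)-a(x,r)=O(\ell^{-3/2}+\delta^2/r^2)$. With \eqref{ray}, the proposition follows.\qed

\section{Some explicit examples}\label{sec-ex}

In the examples below, $U_N=\Z^d\cap N\Omega$, and these sets form a polyhedral family. Inner-uniformity is noted in \cite{DHS} for the first and third examples. In the second, one moves away from the faces and the diagonal and then goes around the diagonal.

\subsection{The cube with the coordinate axes removed}

At any point of the boundary, $\psi$ is the product of the distances to the faces of the cube through that point. So $p$ is the number of these faces.

If there is no such face, then $\psi=1$, and each axis through the point contributes $\frac{2\pi}3\cdot\frac2{4\pi/3}=1$ to $q$. Where an axis meets a face, $\psi$ is the height above the face and $\Sigma\cap\Gamma$ is a perpendicular half-line. Then
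$$q=\frac{2\pi}5\cdot\frac{1/3}{2\pi/15}=1 .$$
So $q$ is always the number of axes through the point. In Proposition \ref{pro-exp}, each face therefore contributes $1$ at the scales beyond its distance from $x$. Each axis contributes $1/\log r$ at the scales beyond $\rho_i(x)$. Integrating gives the statements of Section \ref{sec-introcube}.

\begin{rem}
In any dimension, when $\Gamma=\R^d$, formula \eqref{pq} gives $q=1$ for each full subspace of codimension two. This agrees with the exponent $\binom k2$ in the non-collision probability of $k$ planar walks \cite{CMP}.
\end{rem}

\subsection{The cube with a main diagonal removed}

Let $U_N=\{1,\dots,N-1\}^3\setminus\{x_1=x_2=x_3\}$. At the origin, $\Gamma$ is the positive octant, $\psi=y_1y_2y_3$ and $p=3$. The integral of $\psi^2$ along the diagonal, inside the unit ball, is $1/189$. Its integral over the unit ball is $\pi/1890$. Hence
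$$q=\frac{2\pi}9\cdot\frac{1890}{189\,\pi}=\frac{20}9 .$$
Let $\rho(x)$ be the distance from $x$ to the diagonal. For $x\in U_N$ with all $x_i\le N/2$,
$$\phi_0(x)\asymp\frac{x_1x_2x_3}{N^3}\left(\frac{\log(1+|x|)}{\log N}\right)^{20/9}\frac{\log(1+\rho(x))}{\log(1+|x|)} .$$

\subsection{Graph distance balls in $\Z^d$}

Let $U_N=\{x:\sum_i|x_i|<N\}$. For $0\le k\le d$, let $D_k(x)$ be $N$ minus the sum of the $k$ largest numbers $|x_i|$. Then $\delta_{k-1}\asymp D_k$.

Along a face of dimension $k-1$, the cone $\Gamma$ is isometric to the product of $\R^{k-1}$ with
$$\Big\{(t,y)\in\R\times\R^{d-k}:\sqrt k\,t>\sum_i|y_i|\Big\}.$$
Call its exponent $p_{d,k}$. Here $q=0$, and Theorem \ref{th-poly} gives
$$\phi_0(x)\asymp\prod_{k=1}^d\left(\frac{D_k(x)}{D_{k-1}(x)}\right)^{p_{d,k}}.$$
We have $p_{d,d}=1$ and $p_{d,d-1}=\pi/(2\arctan\sqrt{d-1})$. For $d=2$, the estimate is $\phi_0\asymp D_1D_2/N^2$, in agreement with the exact formula in \cite{DHS}. This convex example could also be approached through \cite{Var}, as is done for simplices in \cite{OS}.

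\section{Summary and concluding remarks}

The results of \cite{DHS,DHS2} reduce the behavior of the killed walk in an inner-uniform domain to its Perron-Frobenius pair. We have shown that, in every tame inner-uniform domain of $\Z^d$, the eigenfunction is in turn determined up to constants by the local eigenvalues $a(x,r)$. In polyhedral domains these eigenvalues can be computed accurately enough to give a closed formula. Walls produce powers, obstacles of codimension two produce powers of logarithms, and smaller obstacles affect only the constants.

Two assumptions play different roles. Inner-uniformity gives the contraction \eqref{holder}, which makes $\phi_0$ forget the shape of the domain at much larger scales. Tameness ensures that this shape changes little from one scale to the next, and that the thin part of the obstacle has small capacity.

Without tameness, we have proved only the upper bound in \eqref{main}. The identity \eqref{identity} measures exactly what is lost. We expect the loss to be unbounded for spiral boundaries. We have not treated John domains that fail to be inner-uniform, where several routes from $x$ to the center can compete. It would be interesting to know whether, for tame John domains, $\phi_0$ is comparable to a maximum of finitely many products of the kind found here.

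\end{document}
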